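\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{The complement of an immersed disc and\\ link homotopy of embedded spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Our subject is two-component links of spheres, considered up to link homotopy.
A {\it link map} is a pair of maps $f:S^p\to S^m$, $g:S^q\to S^m$ with disjoint images. A {\it link homotopy} is a homotopy through link maps, and a {\it link} is a link map whose components are smooth embeddings.
The higher dimensional theory goes back to Scott [1] and to Massey and Rolfsen [2]. Its basic invariant is the generalized linking number $\alpha\in\pi^S_{p+q+1-m}$, given by the map $(x,y)\mapsto (fx-gy)/|fx-gy|$ after a point is removed from $S^m$. The strongest explicit classification known is due to Habegger and Kaiser:

\smallskip
\noindent{\bf Theorem 1.} [3], see also [4]. {\it If $p,q\le m-3$ and $2p+2q\le 3m-5$, then $\alpha$ is a bijection from the set of link homotopy classes of link maps onto $\pi^S_{p+q+1-m}$.}
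\smallskip

Outside this range $\alpha$ is in general incomplete for link maps [3], [5], [6]. However, the invariants used to show this come from self-intersections of the components, and they vanish for links. This leaves a question which goes back to [2]: {\it are links in codimension $\ge3$ always classified up to link homotopy by $\alpha$?} It is a case of Koschorke's problem [7] of deciding which part of the linking coefficient is preserved by link homotopy. To our knowledge the question was open, already for $2p+2q=3m-4$.

We show that the answer is negative, and we classify links in the first dimension not covered by Theorem~1. Put
$$a=m-p-1,\qquad b=m-q-1,\qquad n=p+q+2-m.$$
For a link in codimension $\ge 3$ the complement of $gS^q$ is homotopy equivalent to $S^b$, so $f$ defines the {\it linking coefficient} $\lambda\in\pi_p(S^b)$. In the same way $g$ defines $\lambda'\in\pi_q(S^a)$. Denote the suspension by $E$. Then $\alpha=\pm E^\infty\lambda$ [8].

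\smallskip
\noindent{\bf Theorem 2.} {\it Let $1\le p\le q\le m-3$ and $2p+2q\le 3m-4$.

{\rm (a)} The class $E^a\lambda\in\pi_{m-1}(S^{a+b})$ gives a bijection from the set of link homotopy classes of links onto $E^a\pi_p(S^b)$.

{\rm (b)} Links are classified up to link homotopy by $\alpha$ if and only if
$$(p,q,m)\ne(21,22,30).$$
Links $S^{21}\sqcup S^{22}\to S^{30}$ form four link homotopy classes, on which $\alpha$ takes only two values. In particular, one of these links has $\alpha=0$ and is not link homotopic to the trivial link.}
\smallskip

We also obtain a homotopically nontrivial link $S^{21}\sqcup S^{21}\to S^{29}$ with $\alpha=0$. We do not know whether such links exist in infinitely many dimensions.

The setting resembles that of Cencelj, Repov\v s and Skopenkov [9], whose term ``web'' we borrow. They reduce a problem on knotted tori to the existence of a spanning disc, or web, in the complement of an immersion, and they locate the obstruction in a finite group. We look for a web for $f$ in the complement of an immersed web for $g$, and find an obstruction in $\mathbb Z_2$. As in [3; \S4], the immersed disc is studied through its double point manifold. The use of loops through double points comes from [5], [6], and the interpretation of Whitehead squares by double points is taken from [10]. The additional ingredient is a relation for Steenrod squares on the double point manifold.

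\smallskip
We need some notation and standard facts. A {\it web} for a component of a link map is an extension of it to a map of a disc into $D^{m+1}$. A link map is {\it trivial} if it is link homotopic to a pair of constant maps. In that case its components have disjoint webs. For $p,q\le m-3$ the link homotopy classes form an abelian group under connected sum [11; Corollary~1.2].

For $\lambda\in\pi_p(S^b)$ let $e(\lambda)$ be the class of a link map in which $g$ is the standard embedding and $f$ represents $\lambda$ in its complement. Spheres in codimension $\ge3$ are PL unknotted [12]. Hence a link with linking coefficient $\lambda$ has class $e(\lambda)$, and by symmetry a link with $\lambda'=0$ is trivial. If $p\le q$, then every $\lambda$ is the linking coefficient of a link, namely of
$$f(x)=(\lambda(x),x/2)\in S^b\times D^{q+1}\subset S^m.$$
Linking coefficients add under connected sum [13], so $e$ is then a homomorphism. Theorem~2 thus amounts to finding the kernel of $e$. The main lemma bounds this kernel in all dimensions outside the range of Theorem~1:

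\smallskip
\noindent{\bf Lemma 3.} {\it Let $p,q\le m-3$ and $2p+2q\ge 3m-4$, that is, $m\le 2n$. If $e(\lambda)=0$, then $E^{n-b}\lambda=0$ in $\pi_{2n-1}(S^n)$.}
\smallskip

In the critical dimension the converse holds:

\smallskip
\noindent{\bf Lemma 4.} {\it Let $p\le q\le m-3$ and $m=2n$. If $E^a\lambda=0$, then $e(\lambda)=0$.}
\smallskip

We first deduce Theorem~2 from the lemmas. Note that $a+b=m-n$ and that the hypothesis of the theorem means $m\ge 2n$. If $m>2n$, then the group $\pi_{m-1}(S^{a+b})$ is stable, so $E^a\lambda=\pm\alpha$ and both assertions follow from Theorem~1. Let $m=2n$. Then $n-b=a$, and the lemmas give $\ker e=\ker E^a$. This proves (a).

The kernel of the stabilization map on $\pi_{2n-1}(S^n)$ is generated by the Whitehead square $w_n=[\iota_n,\iota_n]$. So by (a) the invariant $\alpha$ is incomplete exactly when a nonzero multiple of $w_n$ is an $a$-fold suspension. For even $n$ this is impossible, because $w_n$ has Hopf invariant $\pm2$ and a suspension has Hopf invariant $0$.

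For odd $n$ we have $2w_n=0$. Suppose that $w_n\neq0$ is an $a$-fold suspension. Since $a\ge b$ and $a+b=n$, we have $a>(n-1)/2$. By a theorem of James [14], if $w_n$ is an $r$-fold suspension and $n>2r$, then $S^n$ has $r$ independent vector fields. So $S^n$ has $(n-1)/2$ such fields, and by Adams' theorem [15] we get $n\in\{1,3,7,15\}$. As $w_1=w_3=w_7=0$, only $n=15$, $b\le7$ remains.

In this case we use Toda's computation of the $14$-stem [16; Chapter~X]:
$$\pi_{29}(S^{15})=\mathbb Z_4\{\sigma_{15}^2\}\oplus\mathbb Z_2\{\kappa_{15}\},\qquad w_{15}=2\sigma_{15}^2=E^8(\sigma'\circ\sigma_{14}),$$
$$E^8\pi_{21}(S^7)=\mathbb Z_2\{w_{15}\}\oplus\mathbb Z_2\{\kappa_{15}\},\qquad E^9\pi_{20}(S^6)=0.$$
Thus $\alpha$ is incomplete exactly when $b=7$ and $a=8$, that is, when $(p,q,m)=(21,22,30)$. There are four classes in this case, and the kernel of $\alpha$ has order two. This proves (b).

The nontrivial link with $\alpha=0$ is given by the formula for $f$ above with $\lambda=\sigma'\circ\sigma_{14}\in\pi_{21}(S^7)$. For $(p,q,m)=(21,21,29)$ we again have $b=7$ and $n=15$. So by Lemma~3 the same $\lambda$ gives a nontrivial link with $\alpha=0$ in these dimensions too.

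\smallskip
{\bf Proof} of Lemma~3. Put $s=n-b$. Then $s-a=2n-m\ge0$. We write $E^s\lambda$ as a sum of Whitehead squares, one for each of certain double points, and then show that the number of these points is even.

\smallskip
{\it Step 1. An immersed web for $g$.} Represent $e(\lambda)$ by a smooth map $f$ and the standard embedding $g$. Let $D\subset S^m$ be the standard $(q+1)$-disc bounded by $gS^q$, with its standard normal framing. Make $f$ transverse to $D$. Then the framed submanifold $M=f^{-1}D\subset S^p$ represents $\pm\lambda$. Since $e(\lambda)=0$, the maps $f$ and $g$ have disjoint webs $F$ and $G$. We take them to be smooth, to be products in a collar of $S^m$, and to map the rest of the discs outside this collar.

Let $C$ be a half-ball of dimension $q+2$, with flat face $B_0$ and round face $B$. Choose a map $H:C\to D^{m+1}$ which equals $G$ on $B$, embeds a collar of $B_0$ as $D\times[0,\varepsilon]$ in the collar of $S^m$, and maps the rest of $C$ outside the latter collar. The half-ball deformation retracts onto the collar of $B_0$. Hence the differential of $H$ on this collar extends to a bundle monomorphism $TC\to H^*TD^{m+1}$.

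Since $\dim C<m+1$, the relative $C^0$-dense form of Hirsch's theorem [17] allows us to replace $H$ by a $C^0$-close immersion, without changing it on a smaller collar of $B_0$. We still have
$$H(B)\cap F(D^{p+1})=\varnothing .$$
The immersion $H$ has no double points near $S^m$, and the framing of $D$ extends to a normal framing of $H$.

Choose a smooth map $\varphi:C\to\mathop{\rm Int}D^s$ vanishing near $B_0$. By general position we may assume that $H$ and $(H,\varphi)$ are self-transverse on each pair of the strata $\mathop{\rm Int}C$ and $B$. Put
\begin{align*}
\tilde Y&=\{(y,y')\in C\times C:\ y\ne y',\ Hy=Hy',\ \varphi y=\varphi y'\},\\
\tilde\Delta&=\{(y,y')\in B\times B:\ y\ne y',\ Hy=Hy'\},\qquad \tilde Z=\tilde Y\cap\tilde\Delta .
\end{align*}
Denote by $Y$, $\Delta$, $Z$ the quotients by the free involution $(y,y')\mapsto(y',y)$. Then $Y$ is a compact manifold with corners, $\Delta$ and $Z$ are closed manifolds, and
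$$\dim Y=a+1,\qquad\dim\Delta=a+s-1,\qquad\dim Z=a-1.$$
The map $H$ induces a map $Y\to D^{m+1}$, which we also denote by $H$. It takes $\partial Y$ into $H(B)$.

\smallskip
{\it Step 2. Double points and the Whitehead square.} Perturb $F$ away from the boundary so that it is transverse to $H:C\to D^{m+1}$ and to $H:Y\to D^{m+1}$, and misses the projections of the triple points of $(H,\varphi)$. Since $(p+1)+(a+1)=m+1$, the set
$$\{(x,\xi)\in D^{p+1}\times Y:\ Fx=H\xi\}$$
is finite. Let $k$ be the number of its points.

The set $N=\{(x,y)\in D^{p+1}\times C: Fx=Hy\}$ is a compact manifold of dimension $p+1-b=n$. Its boundary is $M$, because $F$ misses $H(B)$. The projection $N\to D^{p+1}$ is an immersion, framed by the framing of $H$. Therefore
$$j:N\to D^{p+1}\times D^s\cong D^{2n},\qquad j(x,y)=(x,\varphi y),$$
is a framed immersion. Its boundary is the framed submanifold $M\times0\subset S^{2n-1}$, which represents $\pm E^s\lambda$. The self-intersections of $j$ are exactly $k$ transverse double points.

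Remove a small ball around each double point. On the boundary of each ball we get a Hopf link $S^{n-1}\sqcup S^{n-1}\subset S^{2n-1}$ whose framing extends over the two discs. Such a framed link represents $\pm w_n$. The rest of $jN$ is an embedded framed cobordism. So $E^s\lambda$ is a sum of $k$ terms $\pm w_n$.

If $n$ is even, then this sum is zero, since $E^s\lambda$ is a suspension and has Hopf invariant $0$. If $n$ is odd, then $2w_n=0$. So it remains to prove that $k$ is even.

\smallskip
{\it Step 3. The parity of $k$.} We use chains and cohomology with coefficients in $\mathbb Z_2$. Extend $F$ to a map $\bar F:S^{p+1}\to\mathbb R^{m+1}$ by a disc whose interior lies outside $D^{m+1}$. This is possible because $p<m$. The open set $U=\mathbb R^{m+1}-\bar F(S^{p+1})$ contains $H(B)$. Consider the map
$$\psi:S^{p+1}\times U\to S^m,\qquad\psi(x,t)=\frac{\bar Fx-t}{|\bar Fx-t|}.$$
Write the pull-back of the generator of $H^m(S^m)$ as $\iota\times u+1\times u'$, where $\iota$ generates $H^{p+1}(S^{p+1})$ and $u\in H^a(U)$. Positive Steenrod squares vanish on $H^m(S^m)$. So the Cartan formula gives
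\begin{equation}
Sq^iu=0\qquad\mbox{for all } i>0.
\end{equation}
The value of $u$ on an $a$-cycle in $U$ is the linking number modulo $2$ of this cycle with $\bar F$. The cycle $z=H(\partial Y)$ bounds the chain $H(Y)\subset D^{m+1}$, which meets $\bar F$ in $k$ points. Hence $k\equiv\langle u,z\rangle\pmod 2$.

Next we move $z$ into a model of the immersed web $H(B)$. Let $T$ be the mapping cone of the double covering $\tilde\Delta\to\Delta$. It is obtained from $\tilde\Delta\times[0,1]$ by collapsing $\tilde\Delta\times0$ and identifying $(y,y',1)$ with $(y',y,1)$. Equivalently, $T$ is the Thom space of the line bundle $L$ over $\Delta$ associated with the covering. Identify $B$ with the unit disc and define
$$\tau:T\to H(B)\subset U,\qquad\tau(y,y',t)=H(ty).$$
Let $T_Z\subset T$ be the Thom space of $L|_Z$. We claim that $z$ is homologous in $U$ to $\tau_*[T_Z]$.

Indeed, $K=\{(y,y')\in\tilde Y: y\in B\}$ is an $a$-manifold with boundary $\tilde Z$. It maps onto $\partial Y$, bijectively outside $\tilde Z$. So $z$ is the $H$-image of the chain $\mathop{\rm pr}_1[K]$ in $B$, where $\mathop{\rm pr}_1(y,y')=y$. This chain has the same boundary as the cone over $\mathop{\rm pr}_1[\tilde Z]$. Since $B$ is contractible, the two chains differ by a boundary in $B$. The $H$-image of the cone is $\tau_*[T_Z]$, which proves the claim.

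Let $\theta$ be the Thom class of $L$ and let $\omega\in H^1(\Delta)$ be its Stiefel--Whitney class. By the Thom isomorphism $\tau^*u=\theta v$ for a unique $v\in H^{a-1}(\Delta)$. The submanifold $Z\subset\Delta$ is the transverse zero set of the section $\varphi y-\varphi y'$ of the sum of $s$ copies of $L$, so it is dual to $\omega^s$. Therefore
\begin{equation}
k\equiv\langle\theta v,[T_Z]\rangle=\langle v,[Z]\rangle=\langle\omega^sv,[\Delta]\rangle\pmod2.
\end{equation}
By (1) and the equality $Sq^1\theta=\theta\omega$, for all $i>0$ we have
$$0=Sq^i(\theta v)=\theta\,(Sq^iv+\omega\, Sq^{i-1}v).$$
By induction $Sq^iv=\omega^iv$ for all $i$. But $s\ge a>\deg v$, so $\omega^sv=Sq^sv=0$. By (2) the number $k$ is even. Lemma~3 is proved.

\smallskip
{\bf Proof} of Lemma~4. Here $a\ge b\ge2$, $n=a+b$, $p=a+2b-1$ and $q=2a+b-1$. It suffices to find a link with linking coefficients $\lambda$ and $\lambda'=0$, since such a link has class $e(\lambda)$ and is trivial.

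Put $V=S^a\vee S^b$, and let $i_1\in\pi_a(V)$, $i_2\in\pi_b(V)$ be the inclusions. Haefliger's exact sequence [13; Theorem~1.3] gives the following realization result. Suppose that $\Lambda_1\in\pi_p(V)$ projects to zero in $\pi_p(S^a)$, that $\Lambda_2\in\pi_q(V)$ projects to zero in $\pi_q(S^b)$, and that
$$[\Lambda_1,i_1]+[\Lambda_2,i_2]=0\in\pi_{m-2}(V).$$
Then there is a link whose linking coefficients are the projections of $\Lambda_1$ to $\pi_p(S^b)$ and of $\Lambda_2$ to $\pi_q(S^a)$.

Denote by $K_r$ the kernel of $\pi_r(V)\to\pi_r(S^a)\oplus\pi_r(S^b)$, and put
$$R=[K_p,i_1]+[K_q,i_2]\subset\pi_{m-2}(V).$$
By the realization result it is enough to prove that $[i_2\circ\lambda,i_1]\in R$.

Put $W_1=[i_1,i_2]$ and $W_r=[W_{r-1},i_2]$. The Barcus--Barratt formula [18; \S7] states that
\begin{equation}
[i_2\circ\lambda,i_1]=\pm W_1\circ E^{a-1}\lambda+\sum_{r\ge2}\pm W_r\circ E^{a-1}h_r,
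\end{equation}
where $h_r\in\pi_p(S^{r(b-1)+1})$ are Hilton--Hopf invariants of $\lambda$. We show that each term lies in $R$. We use the standard rule that $[\beta\circ\gamma,\delta]=\pm[\beta,\delta]\circ E^{d-1}\gamma$ whenever $\delta\in\pi_d(V)$ and $\gamma$ is a suspension.

Let $r\ge2$. The element $\gamma_r=E^{a-b}h_r$ is a suspension. This is clear if $a>b$. If $a=b$, then $\gamma_r\in\pi_{3a-1}(S^d)$ with $d\ge2a-1$. The Freudenthal theorem then applies unless the group is $\pi_5(S^3)$, and this group equals $E\pi_4(S^2)$. Hence
$$W_r\circ E^{a-1}h_r=\pm[W_{r-1}\circ\gamma_r,i_2]\in[K_q,i_2].$$

Consider the first term of (3). The element $E^{a-1}\lambda$ lies in the kernel of $E:\pi_{2n-2}(S^{n-1})\to\pi_{2n-1}(S^n)$. Since $n\ge4$, the EHP sequence shows that it is either $0$ or $w_{n-1}\circ\eta$, where $\eta$ denotes a suspended Hopf map. In the second case the first term equals $\pm[W_1,W_1]\circ\eta$. The Jacobi identity for $W_1$, $i_1$, $i_2$ gives
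$$[W_1,W_1]=\pm[[W_1,i_2],i_1]\pm[[W_1,i_1],i_2].$$
The brackets $[W_1,i_2]$ and $[W_1,i_1]$ have degrees $p-1\ge4$ and $q-1\ge4$, so the Hopf maps onto these spheres are suspensions. Therefore
$$[W_1,W_1]\circ\eta=\pm[[W_1,i_2]\circ\eta,\,i_1]\pm[[W_1,i_1]\circ\eta,\,i_2]\in R.$$
Lemma~4, and with it Theorem~2, is proved.

\bigskip

\noindent[1] G. P. Scott, Abh. Math. Sem. Univ. Hamburg 32 (1968), p. 186--190.

\noindent[2] W. S. Massey and D. Rolfsen, Indiana Univ. Math. J. 34 (1985), p. 375--391.

\noindent[3] N. Habegger and U. Kaiser, Topology 37:1 (1998), p. 75--94.

\noindent[4] M. Skopenkov, Proc. Amer. Math. Soc. 137:1 (2009), p. 359--369.

\noindent[5] P. Kirk, Trans. Amer. Math. Soc. 319 (1990), p. 663--688.

\noindent[6] U. Koschorke, Manuscripta Math. 61 (1988), p. 383--415; Math. Ann. 286 (1990), p. 753--782.

\noindent[7] U. Koschorke, Link homotopy in $S^n\times\mathbb R^{m-n}$ and higher order $\mu$-invariants, arXiv:math/0606034.

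\noindent[8] M. Kervaire, Ann. Math. 69 (1959), p. 345--365.

\noindent[9] M. Cencelj, D. Repov\v s and M. Skopenkov, Homotopy type of the complement of an immersion and classification of embeddings of tori, arXiv:0803.4285.

\noindent[10] U. Koschorke and B. Sanderson, Math. Scand. 41 (1977), p. 199--217.

\noindent[11] S. Melikhov, Singular link concordance implies link homotopy in codimension $\ge3$, arXiv:1810.08299; see also M. Borodzik, M. Powell and P. Teichner, arXiv:2503.04348.

\noindent[12] E. C. Zeeman, Ann. Math. 78 (1963), p. 501--526.

\noindent[13] A. Haefliger, Comment. Math. Helv. 41 (1966-67), p. 51--72.

\noindent[14] I. M. James, Proc. Cambridge Philos. Soc. 53 (1957), p. 817--820.

\noindent[15] J. F. Adams, Ann. Math. 75 (1962), p. 603--632.

\noindent[16] H. Toda, Composition methods in homotopy groups of spheres, Ann. Math. Studies 49, Princeton, 1962.

\noindent[17] M. W. Hirsch, Trans. Amer. Math. Soc. 93 (1959), p. 242--276.

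\noindent[18] W. D. Barcus and M. G. Barratt, Trans. Amer. Math. Soc. 88 (1958), p. 57--74.

\end{document}
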